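\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sM}{\overline{M}}
\newcommand{\iM}{\underline{M}}
\newcommand{\uP}{\overline{\Phi}}
\newcommand{\lP}{\underline{\Phi}}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\newcommand{\td}{\,\mathrm{d}}
\newcommand{\one}{\boldsymbol{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Sharp bounds on the joint exit probabilities of a continuous
martingale with finitely many given marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
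We determine the largest and the smallest probability that a continuous
martingale reaches one barrier and avoids another, when its law is prescribed at
the initial time and at $n$ later times. The marginals are arbitrary, subject
only to convex order. For $n=1$ the bounds are in closed form and extend those of
Cox and Ob\l\'oj to a random starting point. For general $n$ we construct a
family of embeddings, indexed by one quantile for each intermediate time, which
always contains an optimiser. We show that these quantiles cannot be chosen
without reference to the later marginals. Finally, for every exit/no-exit event
with any finite number of barriers, we reduce the sharp bounds to a
finite-dimensional problem whose dimension does not depend on the marginals.
\end{abstract}

\section{Introduction}

The terminal law of a uniformly integrable martingale constrains its running
maximum. For a fixed starting point, the extremal laws of the maximum are given
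by the embeddings of Az\'ema and Yor \cite{AY} and Perkins \cite{Perkins}, and
Rogers \cite{Rogers} described all joint laws of the maximum and the terminal
value. This one-sided theory has been extended to richer marginal information.
Hobson \cite{Hobson} and Hobson and Pedersen \cite{HP} allowed a general initial
law, and Brown, Hobson and Rogers \cite{BHR} added an intermediate law. Ob\l\'oj
and Spoida \cite{OS} and Henry-Labord\`ere, Ob\l\'oj, Spoida and Touzi
\cite{HOST} treated the largest maximum given $n$ marginals, with an
extra assumption on the marginals in the explicit construction.

Less is known when the maximum $\sM$ and the minimum $\iM$ appear together. For a
constant starting point and one marginal, Cox and Ob\l\'oj found the sharp bounds
on the probability of touching both of two barriers \cite{COa}, neither of them
\cite{COb}, and one but not the other \cite[Theorems 2.2 and 2.4]{CO}. Duembgen
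and Rogers \cite{DR} characterised the joint law of the extrema, final value and
signature of a stopped random walk, and Grass \cite{Grass} extended the Perkins
embedding to general starting laws. For several marginals there are general
duality and structure theorems \cite{GTT,BCH} and numerical methods \cite{EKK},
but these do not identify the extremal martingales for the event studied in
\cite{CO}.

Here we fix barriers $a<b$ and probability measures
$\mu_0\cx\mu_1\cx\dots\cx\mu_n$ with finite first moments. We let $\Mc$ be the
class of continuous martingales $(M_t)_{0\le t\le n}$ with $M_k\sim\mu_k$ for
$k=0,\dots,n$, and we study the event
\[
 E=\{\sM_n\ge b,\ \iM_n>a\}.
\]
Up to a time change, \cite{CO} is the case $n=1$, $\mu_0=\delta_0$.

We make two contributions. First, Theorems \ref{thm:upper} and \ref{thm:lower}
give the maximum and the minimum of $\Prob(E)$ over $\Mc$, together with extremal
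martingales. Each bound is the extreme value of an explicit function of $n-1$
real parameters. Second, Theorem \ref{thm:general} covers all the exit/no-exit
events, and more generally every step function of $(\iM_n,\sM_n)$. It shows that
an optimiser can be assembled from a bounded number of convex hulls.

Several of the tools are borrowed. The decomposition of call functions in Lemma
\ref{lem:plans} is the two-sided version of a result of Spoida \cite{Spoida}. The
use of potentials and convex hulls goes back to Chacon and Walsh \cite{CW}, and is
close to the shadow measures of Beiglb\"ock and Juillet \cite{BJ}. Lemma
\ref{lem:string} is the classical taut string, with a curvature estimate of
Lewy--Stampacchia type. Lemma \ref{lem:dual} is an elementary duality in the
spirit of \cite{GTT}, and counting sign changes is the method of Sturm and of
total positivity \cite{Karlin}. The new step is to use sign changes to compare
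different allocations of local time among paths with different barrier histories.

\subsection{Motivation}

A path in $E$ must move far enough to reach $b$, and must never move as far as
$a$. With several marginals these aims compete. In each period the marginals fix
the expected local time at each level, and this has to be shared among paths which
have touched no barrier, only $b$, or $a$. A good allocation in one period may be
a bad preparation for the next. We show that one threshold per period settles
this conflict.

In financial terms, $\one_E$ is a digital option with a knock-in and a knock-out
barrier. The marginals encode call prices at $n$ maturities, and a non-trivial
$\mu_0$ corresponds to monitoring which starts at a future date. Our bounds are
the robust prices which use all of these quotes.

\subsection{Notation}

For a finite measure $\eta$ with finite first moment, put
$C_\eta(x)=\int(y-x)^+\eta(\mathrm{d}y)$. The function
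$\Delta_k=C_{\mu_k}-C_{\mu_{k-1}}$ is non-negative and vanishes at $\pm\infty$.
Second derivatives are distributional, so $\Delta_k''=\mu_k-\mu_{k-1}$. An
inequality between measures ``on $A$'' refers to their restrictions to $A$.
Piecewise linear functions have finitely many pieces. We use two elementary facts
about functions on an open interval $G$.
\begin{itemize}
\item[(MP)] If $h$ is continuous, has limits $\le0$ at both ends of $G$, and
$h''\ge0$ on $\{h>0\}$, then $h\le0$.
\item[(C)] If the functions $f_r$ are uniformly bounded and the $|f_r''|$ are
dominated by one finite measure, then a subsequence converges locally uniformly on
$\overline G$. Along it the second derivatives converge setwise and the one-sided
derivatives converge at every point.
\end{itemize}
Fact (C) follows from the Arzel\`a--Ascoli theorem and weak-$*$ compactness of
the densities.

\section{Bounds for the probability of double exit/no-exit}

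We first record the barrier history of a path in a state variable, and write down
pathwise inequalities. We then describe the extremal models and state the bounds.
The remaining proofs are in Section \ref{sec:proofs}.

\subsection{Pathwise inequalities}

A \emph{barrier system} consists of open intervals $I^0,\dots,I^{s-1}$ and, for
each finite endpoint $e$ of $I^i$, an index $i_e>i$ with
$I^{i_e}\supset I^i\cup\{e\}$. A continuous path $\omega$ starts in a state $X_0$,
a given Borel function of $\omega_0$ with $\omega_0\in I^{X_0}$. It passes from
state $i$ to state $i_e$ when it hits the endpoint $e$ of $I^i$. We write $X_t$
for the state at time $t$, and consider payoffs $c^{X_n}(\omega_n)$, where each
$c^i$ is continuous and piecewise linear.

For the event $E$ we use the \emph{three-state system}
\[
 I^0=(a,b),\qquad I^1=(a,\infty),\qquad I^2=\R .
\]
The state is $2$ if the running minimum is at most $a$. Otherwise it is $1$ if
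the running maximum is at least $b$, and $0$ if not. Thus $E=\{X_n=1\}$.

A \emph{hedge} is a family of concave piecewise linear functions $\phi^i_k$ on
$\R$, $1\le k\le n$, with $\phi^i_k(e)\ge\phi^{i_e}_k(e)$ for all $i,e,k$. Put
$\phi^i_{n+1}=c^i$ and
\[
 \lambda_k(x)=\max_{i:\,x\in I^i}\big(\phi^i_{k+1}-\phi^i_k\big)(x),\qquad
 t_{k,i}=\inf\{t\ge k-1:X_t\ge i\}\wedge k .
\]

\begin{prop}\label{prop:path}
For every hedge and every continuous path,
\[
 c^{X_n}(\omega_n)\le\phi_1^{X_0}(\omega_0)+\sum_k\lambda_k(\omega_k)
 +\sum_{k,i}(\phi^i_k)'(\omega_{t_{k,i}}+)\,(\omega_{t_{k,i+1}}-\omega_{t_{k,i}}).
\]
Hence, for $M\in\Mc$, the expected payoff is at most the \emph{cost}
$\E\phi_1^{X_0}(M_0)+\sum_k\int\lambda_k\td\mu_k$.
\end{prop}

\begin{proof}
Follow $\phi^{X_t}_k(\omega_t)$. Its increment over $[t_{k,i},t_{k,i+1}]$ in state
$i$ is bounded by the tangent line. It does not increase at a change of state, and
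it increases by at most $\lambda_k(\omega_k)$ when $k$ is replaced by $k+1$. For a
martingale the last sum has mean zero.
\end{proof}

\subsection{Plans and threshold moves}

A \emph{splitting} of $\mu_k$ is a family $\nu_k=(\nu^i_k)$ of non-negative
measures with sum $\mu_k$, where $\nu^i_k$ is carried by $I^i$. The initial
splitting is $\nu^i_0=\Prob(X_0=i,M_0\in\cdot\,)$.

Given $\nu_{k-1}$, consider continuous functions $\ell^i_k\ge0$ with sum
$\Delta_k$, such that $\ell^i_k$ vanishes off $I^i$ and $(\ell^i_k)''$ is a finite
signed measure. Define the \emph{fluxes} $p^{i,e}_k=(\ell^i_k)''(\{e\})\ge0$ at
the endpoints of $I^i$, and define $\nu_k$ by
\begin{equation}\label{eq:balance}
 \alpha^i_k=\nu^i_{k-1}+\sum_{(j,e):\,j_e=i}p^{j,e}_k\delta_e,\qquad
 \beta^i_k=\nu^i_k+\sum_e p^{i,e}_k\delta_e,\qquad
 \beta^i_k-\alpha^i_k=(\ell^i_k)''.
\end{equation}
The signed measures $\nu^i_k$ are carried by $I^i$ and sum to $\mu_k$. We call
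$\ell_k$ a \emph{move} if they are all non-negative. A \emph{plan} is a sequence of
$n$ moves starting from $\nu_0$. By Lemma \ref{lem:plans} below, plans describe
the martingales in $\Mc$, with $\nu^i_k=\Prob(X_k=i,M_k\in\cdot\,)$. One may think
of $2\ell^i_k$ as the expected local time spent in state $i$ during period $k$.

For the rest of this section we work with the three-state system. Write
$p_k=-(\ell^0_k)'(b-)$ for the flux from state $0$ to state $1$. Then
$\nu^2_k=\mu_k$ on $(-\infty,a]$, and
\begin{equation}\label{eq:three}
\begin{gathered}
 \nu^0_k=\nu^0_{k-1}+(\ell^0_k)''\quad\text{on }(a,b),\\
 \nu^1_k=\nu^1_{k-1}+(\ell^1_k)''+p_k\delta_b,\qquad
 \nu^2_k=\nu^2_{k-1}+(\ell^2_k)''\quad\text{on }(a,\infty).
\end{gathered}
\end{equation}

Our constructions use one operation, which shares a supply $d$ of local time
between two classes of paths with initial distributions $\eta$ and $\eta'$.

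\begin{lemma}\label{lem:string}
Let $G$ be an open interval. Let $d\ge0$ be continuous on $\overline G$ and tend to
$0$ at infinite endpoints. Suppose that $d''=m-\eta-\eta'$ on $G$, with finite
non-negative measures $m,\eta,\eta'$, and let $0\le\rho\le m$. For any prescribed
values between $0$ and $d$ at the finite endpoints, there is a unique continuous
$f$ with $0\le f\le d$ such that $\sigma=\eta+f''$ satisfies
\begin{equation}\label{eq:string}
 0\le\sigma\le m,\qquad \sigma\ge\rho\ \text{ on }\{f>0\},\qquad
 \sigma\le\rho\ \text{ on }\{f<d\}.
\end{equation}
If the end values and $d$ converge uniformly, and $\eta,\eta',m,\rho$ converge
setwise while dominated by one finite measure, then $f$ converges in the sense of
\textup{(C)}.
\end{lemma}

We call $f$ the \emph{string} with supply $d$, source $\eta$ and target $\rho$. If
$\Gamma''=\rho-\eta$, then $f-\Gamma$ is the taut string between $-\Gamma$ and
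$d-\Gamma$. For $\rho=0$, (MP) shows that $f+C_\eta$ is the greatest convex
minorant of $d+C_\eta$ with the given end values. For $\rho=m$, the same holds for
$d-f$ and $\eta'$.

For $0<\theta<1$, let $\xi$ be the lower $\theta$-quantile of $\mu_k$. Let
$\chi_\theta$ equal $0$ to the left of $\xi$ and $1$ to the right, with
$\chi_\theta(\xi)\in[0,1]$ chosen so that $\int\chi_\theta\td\mu_k=1-\theta$. Put
$\chi_0\equiv1$ and $\chi_1\equiv0$. Write $m_k=\nu^0_k+\nu^2_k$, and consider the
following conditions on a move:
\begin{itemize}
\item[(U)] $m_k=0$ on $\{\ell^1_k>0\}$;
\item[(L)] $\nu^1_k=0$ on $\{\ell^1_k<\Delta_k\}$;
\item[(T)] within $(a,b)$, $\nu^0_k\ge\chi m_k$ on $\{\ell^0_k>0\}$ and
$\nu^0_k\le\chi m_k$ on $\{\ell^2_k>0\}$.
\end{itemize}
An \emph{upper move with threshold $\theta$} satisfies (U), and (T) with
$\chi=\chi_\theta$. A \emph{lower move with threshold $\theta$} satisfies (L), and
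(T) with $\chi=1-\chi_\theta$.

In an upper move, paths in state $1$ move only when they are forced to. Among the
other paths, those in state $0$ have first claim on local time to the left of
$\xi$, and those in state $2$ have first claim to the right. A lower move reverses
all these priorities.

\begin{prop}\label{prop:moves}
From any splitting of $\mu_{k-1}$, and for any $\theta\in[0,1]$, there is exactly
one upper move and exactly one lower move with threshold $\theta$. They are
obtained as follows, with $y\in[0,\Delta_k(b)]$.
\begin{enumerate}
\item On each of $(a,b)$ and $(b,\infty)$, let $\ell^1_k$ be the string with supply
$\Delta_k$, source $\nu^1_{k-1}$ and end values $\ell^1_k(a)=0$, $\ell^1_k(b)=y$.
The target is $\mu_k$ for the upper move and $0$ for the lower move.
\item On $(a,b)$, let $\ell^0_k$ be the string with supply $\Delta_k-\ell^1_k$,
source $\nu^0_{k-1}$, target $\chi(\mu_k-\nu^1_k)$ and zero end values. Put
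$\ell^2_k=\Delta_k-\ell^0_k-\ell^1_k$.
\item Let $\kappa(y)$ be the resulting value of $\nu^1_k(\{b\})$. For the upper
move take $y=0$ if $\kappa(0)\le\mu_k(\{b\})$, and otherwise solve
$\kappa(y)=\mu_k(\{b\})$. For the lower move take $y=\Delta_k(b)$ if
$\kappa(\Delta_k(b))\ge0$, and otherwise solve $\kappa(y)=0$.
\end{enumerate}
\end{prop}

So a threshold move consists of two convex hulls, one taut string and one scalar
equation.

\subsection{Probabilistic bounds}

For $K>a$ and $x\ge a$, put $g_K(x)=\min\{(x-a)/(K-a),1\}$. For a splitting $\nu$
of $\mu_{n-1}$, define
\[
 \overline p=\inf_{a\le K<b}\frac{C_{\nu^0}(K)+\Delta_n(K)\one_{\{K>a\}}}{b-K},
 \qquad
 \underline p=\sup_{a\le K<b}
 \frac{C_{\nu^0}(K)-\int_{(K,b)}(x-K)\,\mu_n(\mathrm{d}x)}{b-K},
\]
and
\begin{align*}
 \uP(\nu)&=\inf_{K>a}\Big\{\int g_K\td\nu^1+\overline p\,g_K(b)
            +\int_{(a,\infty)}(1-g_K)\td\mu_n\Big\},\\
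 \lP(\nu)&=\sup_{K>a}\Big\{\int g_K\td\nu^1+\underline p\,g_K(b)
            -\frac{\Delta_n(K)}{K-a}\Big\}.
\end{align*}
For $\theta\in[0,1]^{n-1}$, let $\overline\nu_\theta$ be the splitting of
$\mu_{n-1}$ reached from $\nu_0$ by the upper moves with thresholds
$\theta_1,\dots,\theta_{n-1}$. Define $\underline\nu_\theta$ in the same way from
the lower moves.

\begin{theorem}[Upper bound]\label{thm:upper}
For all $n\ge1$, $a<b$ and $\mu_0\cx\dots\cx\mu_n$,
\[
 \max_{M\in\Mc}\Prob(\sM_n\ge b,\ \iM_n>a)
 =\max_{\theta\in[0,1]^{n-1}}\uP(\overline\nu_\theta).
\]
If $\theta$ is a maximiser, the bound is attained by any martingale which follows
the upper moves with thresholds $\theta_1,\dots,\theta_{n-1},1$. The bound equals
the infimum of the costs of hedges of $\one_E$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Under the same assumptions,
\[
 \min_{M\in\Mc}\Prob(\sM_n\ge b,\ \iM_n>a)
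 =\min_{\theta\in[0,1]^{n-1}}\lP(\underline\nu_\theta).
\]
If $\theta$ is a minimiser, the bound is attained by any martingale which follows
the lower moves with thresholds $\theta_1,\dots,\theta_{n-1},1$. The bound equals
minus the infimum of the costs of hedges of $-\one_E$.
\end{theorem}

\begin{remark}
For $n=1$ there is no parameter. The bounds are $\uP(\nu_0)$ and $\lP(\nu_0)$, where
$\nu^0_0$ and $\nu^1_0$ are the restrictions of $\mu_0$ to $(a,b)$ and
$[b,\infty)$. Taking $\mu_0=\delta_0$ recovers the bounds of \cite{CO}.
\end{remark}

One might hope to remove the optimisation over $\theta$, by a rule which selects
the $k$th move from $\mu_0,\dots,\mu_k$ alone. This is impossible for either
bound.

\begin{example}\label{ex}
Take $a=0$, $b=2$, $n=2$ and, for $0\le\eps\le\frac7{24}$,
\[
 \mu_0=\delta_1,\qquad
 \mu_1=\tfrac14\delta_{-1}+\tfrac7{12}\delta_1+\tfrac16\delta_4,\qquad
 \mu_2=\mu_1+\eps(\delta_0-2\delta_1+\delta_2).
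\]
Put $u=\nu^1_1(\{4\})$ and $v=\nu^1_1(\{1\})$. Since
$C_{\nu^2_1}(0)=\Delta_1(0)=\frac14$, the masses at the point $1$ in states
$0,1,2$ are $1-4u-v$, $v$ and $4u-\frac5{12}$. The flux from state $1$ to state $2$
is $u-v/2$. The first moves thus correspond to the pairs with
$\frac5{48}\le u\le\frac16$ and $0\le v\le2u$. A second move takes amounts
$w^0,w^1,w^2$ from the three masses at $1$, with total $2\eps$, and sends half of
each to $0$ and half to $2$. Hence
\[
 \Prob(E)=u+v+(w^0-w^1)/2 .
\]
For $\eps=0$ this is maximal only if $u=\frac16$. For $\eps=\frac7{24}$ it equals
$\frac12-u$, which is maximal only if $u=\frac5{48}$.

For the lower bound, $\Prob(E)\ge u+v/2$ and $\Prob(E)\ge\eps+\frac5{24}-u$. If
$\eps\le\frac18$, the minimum is therefore $\frac5{48}+\frac\eps2$. It is attained
with $w^2=2\eps$, and only if $v=0$ and $u=\frac5{48}+\frac\eps2$. So, with $\mu_0$
and $\mu_1$ fixed, a continuum of different first moves is needed as $\mu_2$
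varies.
\end{example}

\section{Proofs that the bounds are sharp via threshold embeddings}
\label{sec:proofs}

We first identify martingales with plans and construct the threshold moves. We
then solve the last period. Finally we show that the earlier moves of an optimal
plan can be replaced, one at a time, by threshold moves.

\subsection{Plans, martingales and hedges}

In this subsection the barrier system is arbitrary. We use the standard solution
of the Skorokhod problem with a general starting law \cite{CW,Obloj}: if
$\eta\cx\eta'$, there is a continuous martingale on $[0,1]$ with initial law $\eta$
and terminal law $\eta'$.

\begin{lemma}\label{lem:plans}
The sequences $\nu^i_k=\Prob(X_k=i,M_k\in\cdot\,)$ with $M\in\Mc$ are exactly the
sequences of splittings generated by plans.
\end{lemma}

\begin{proof}
Given $M$, let $p^{i,e}_k$ be the probability of leaving state $i$ through $e$
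during $(k-1,k]$, and define $\alpha^i_k,\beta^i_k$ by the first two formulas in
\eqref{eq:balance}. On the event $\{X_{t_{k,i}}=i\}$, the values $M_{t_{k,i}}$ and
$M_{t_{k,i+1}}$ have laws $\alpha^i_k$ and $\beta^i_k$. By optional stopping,
$\alpha^i_k\cx\beta^i_k$. Both measures are carried by $\overline{I^i}$, so
$\ell^i_k=C_{\beta^i_k}-C_{\alpha^i_k}$ is non-negative and vanishes off $I^i$.
The fluxes cancel in the sum over $i$, which is therefore $\Delta_k$. Thus
$\ell_k$ is a move generating $\nu_k$.

Conversely, for a move, $\ell^i_k$ is non-negative and vanishes at $\pm\infty$. So
\eqref{eq:balance} gives $\ell^i_k=C_{\beta^i_k}-C_{\alpha^i_k}$ and
$\alpha^i_k\cx\beta^i_k$. Divide $[k-1,k]$ into $s$ subintervals. In the $i$th,
hold the paths in other states constant. Those in state $i$ have law $\alpha^i_k$,
and we run them to $\beta^i_k$ as a continuous martingale, using fresh randomness.
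A martingale with terminal value in $\overline{I^i}$ stays there and is absorbed at
the endpoints. Hence the mass passing to state $i_e$ is exactly $p^{i,e}_k$, and
the mass remaining is $\nu^i_k$.
\end{proof}

The same construction works from any splitting, and shows that fluxes are at most
$1$. So the $|(\ell^i_k)''|$ are dominated by a fixed finite measure. Since
$0\le\ell^i_k\le\Delta_k$, (C) shows that plans form a convex set which is compact
for uniform convergence, and that the $\nu^i_k$ are setwise continuous on it. The
value
\[
 J=\sum_i\int c^i\td\nu^i_n
\]
is therefore continuous and attains its extrema. For a splitting $\nu$ of $\mu_k$,
let $V_k(\nu)$ be the maximum of $J$ over sequences of moves starting from $\nu$.

\begin{lemma}\label{lem:dual}
We have
$V_k(\nu)=\inf\big\{\sum_i\int\phi^i_{k+1}\td\nu^i+\sum_{j>k}\int\lambda_j\td\mu_j\big\}$,
where the infimum is over hedges.
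\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of all choices of splittings $\nu_j$ and numbers
$p^{i,e}_j\in[0,1]$, $j>k$. It is convex, and compact for the weak-$*$ topology of
the densities. With $\nu_k=\nu$, define $\alpha^i_j,\beta^i_j$ by the first two
formulas in \eqref{eq:balance}. For arbitrary concave piecewise linear $\phi^i_j$,
put
\[
 L=J+\sum_{j>k}\sum_i\int\phi^i_j\td(\alpha^i_j-\beta^i_j).
\]
Then $\inf_\phi L=J$ if $\alpha^i_j\cx\beta^i_j$ for all $i,j$, that is, if the
choice comes from a sequence of moves. Otherwise $\inf_\phi L=-\infty$. As $L$ is
affine in each variable and continuous on $\mathcal K$, the minimax theorem
\cite{Fan} gives $V_k(\nu)=\inf_\phi\max_{\mathcal K}L$. Here
\[
 \max_{\mathcal K}L=\sum_i\int\phi^i_{k+1}\td\nu^i+\sum_{j>k}\int\lambda_j\td\mu_j
 +\sum_{j>k}\sum_i\pi^i_j,\qquad
 \pi^i_j=\sum_e\big(\phi^{i_e}_j(e)-\phi^i_j(e)\big)^+ .
\]
For a hedge the last sum vanishes. For general $\phi$, adding the constant
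$\sum_{h\ge i}\pi^h_j$ to $\phi^i_j$ produces a hedge, and raises the first two
sums by at most the third.
\end{proof}

\subsection{Construction of the threshold moves}

\begin{proof}[Proof of Lemma \ref{lem:string}]
Let $f,\tilde f$ be two solutions. On $\{f>\tilde f\}$ we have $f>0$ and
$\tilde f<d$, so $(f-\tilde f)''\ge0$ there. Uniqueness follows from (MP).

For existence, first let $G$ be bounded, and put $z(t)=\min\{t^+/\eps,1\}$.
Schauder's theorem gives a solution, with the prescribed end values, of
\[
 \eta+f''=\rho+z(f-d)\,(m-\rho)-z(-f)\,\rho ,
\]
since the right side lies between $0$ and $m$. This solution satisfies
\eqref{eq:string}. On $\{f<-\eps\}$ we have $f''=-\eta\le0$, and on $\{f>d+\eps\}$
we have $(f-d)''=\eta'\ge0$. So $-\eps\le f\le d+\eps$ by (MP). Let $\eps\to0$ and
use (C). The conditions \eqref{eq:string} pass to the limit, because the last two
are imposed on open sets. For unbounded $G$, exhaust it by bounded intervals, with
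value $0$ at the new endpoints, and use (C) again. The continuity statement
follows from (C) and uniqueness.
\end{proof}

From now on in this section we use the three-state system, with
$J=\nu^1_n(\R)$.

\begin{proof}[Proof of Proposition \ref{prop:moves}]
We drop the index $k$. For each $y$, Lemma \ref{lem:string} and \eqref{eq:three}
show that steps 1 and 2 give measures which are non-negative off $b$. They satisfy
(T), and off $b$ they satisfy (U) or (L) as appropriate. The function $\kappa$ is
continuous. A non-negative function has a non-negative kink at a zero. Applied to
$\ell^1$, this gives $\kappa(0)\ge0$. Applied to $\ell^2$, it gives
$\kappa(\Delta(b))\le\mu(\{b\})$. So step 3 can be carried out. It yields
$0\le\kappa(y)\le\mu(\{b\})$, together with (U) or (L) at $b$. This proves
existence.

Conversely, any threshold move is given by steps 1 and 2 with $y=\ell^1(b)$.
Suppose that $\ell,\tilde\ell$ are two such moves, of the same type and threshold,
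with $\ell^1(b)>\tilde\ell^1(b)$. On $(a,b)$ the difference $\ell^1-\tilde\ell^1$ is
convex where positive and concave where negative. By (MP) it is zero on an initial
segment, possibly trivial, and positive and convex afterwards. Hence
$\ell^1\ge\tilde\ell^1$ and $m\le\tilde m$ on $(a,b)$.

For upper moves, let $h=\tilde\ell^2-\ell^2$, so that $h(a)=0<h(b)$. On $\{h>0\}$ we
have $\tilde\ell^2>0$ and $\ell^0+\ell^1>0$. Where $\ell^1>0$, (U) gives $\nu^2=0$.
Where $\ell^0>0$, (T) gives
$\nu^2\le(1-\chi)m\le(1-\chi)\tilde m\le\tilde\nu^2$. So
$h''=\tilde\nu^2-\nu^2\ge0$ on $\{h>0\}$, contradicting (MP) on $(a,\infty)$.

For lower moves, on $\{\ell^0>\tilde\ell^0\}$ we have $\ell^0>0$ and
$\tilde\ell^2>0$. There (L) gives $m=\tilde m=\mu$, and (T) gives
$\nu^0\ge\chi\mu\ge\tilde\nu^0$. By (MP), $\ell^0\le\tilde\ell^0$, and so
$p\le\tilde p$. On $\{\ell^1>\tilde\ell^1\}$, (L) gives $\tilde\nu^1=0$, so that
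$(\ell^1-\tilde\ell^1)''=\nu^1+(\tilde p-p)\delta_b\ge0$. This again contradicts
(MP).
\end{proof}

\subsection{The last period}

\begin{lemma}\label{lem:last}
Over all moves from a splitting $\nu$ of $\mu_{n-1}$, the largest and smallest
values of $J$ are $\uP(\nu)$ and $\lP(\nu)$. They are attained by the upper and the
lower move with threshold $1$.
\end{lemma}

\begin{proof}
Since $\ell^i_n=C_{\beta^i_n}-C_{\alpha^i_n}$, every move satisfies
\begin{align}
 p_n(b-K)&=C_{\nu^0}(K)+\ell^0_n(K)-C_{\nu^0_n}(K), && a\le K<b,\label{eq:p}\\
 J&=\int g_K\td\nu^1+p_n\,g_K(b)+\int(1-g_K)\td\nu^1_n-\frac{\ell^1_n(K)}{K-a},
 && K>a.\label{eq:J}
\end{align}
Using $0\le\ell^i_n\le\Delta_n$, $\ell^0_n(a)=0$ and $0\le\nu^i_n\le\mu_n$, we get
$\underline p\le p_n\le\overline p$ and $\lP(\nu)\le J\le\uP(\nu)$.

For the upper move with threshold $1$, we have $\ell^0_n=\Delta_n$ on the part of
the support of $\nu^0_n$ in $(a,b)$. If $\nu^0_n=0$, take $K=a$ in \eqref{eq:p}.
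Otherwise let $K$ tend to the supremum of this set, from within it. Then
$C_{\nu^0_n}(K)/(b-K)\le\nu^0_n((K,b))\to0$. In both cases $p_n=\overline p$. Next,
$\nu^1_n=\mu_n$ on $\{\ell^1_n>0\}$. If $\ell^1_n$ has a first zero $K>a$, then
\eqref{eq:J} at this $K$ gives $J=\uP(\nu)$. If it has no zero in $(a,\infty)$, let
$K\to\infty$. If it has zeros $K\downarrow a$, use these; the error is at most
$\mu_n((a,K))\to0$.

For the lower move with threshold $1$, we have $\nu^0_n=\mu_n$ on
$\{\ell^0_n>0\}$. In \eqref{eq:p} take the last zero $K<b$ of $\ell^0_n$, or zeros
$K\uparrow b$. This gives $p_n=\underline p$. Next, $\ell^1_n=\Delta_n$ on the part
of the support of $\nu^1_n$ in $(a,\infty)$. In \eqref{eq:J} let $K$ tend to the
infimum of this set, from within it. Then
$\int(1-g_K)\td\nu^1_n\le\nu^1_n((a,K))\to0$, and so $J=\lP(\nu)$. If $\nu^1_n=0$,
then $J=0$, and letting $K\to\infty$ shows that $\lP(\nu)\ge0$.
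\end{proof}

\subsection{The earlier periods}

We modify plans by \emph{re-sharing a pair of states $(i,i')$ from period $k$}.
Let $G=I^i\cap I^{i'}$, and fix targets $0\le\rho_j\le\nu^i_j+\nu^{i'}_j$ on $G$ for
$j\ge k$. For $j=k,\dots,n$ in turn, replace $\ell^i_j$ on $G$ by the string
$\tilde\ell^i_j$ with the same end values, supply $\ell^i_j+\ell^{i'}_j$, source
$\tilde\alpha^i_j$ and target $\rho_j$. Give the rest of the supply to state $i'$,
and leave the function of the third state unchanged. By \eqref{eq:three}, the
source on $G$ is already known at this stage: it is $\tilde\nu^i_{j-1}$, plus the
unchanged term $p_j\delta_b$ if $i=1$ and $b\in G$.

The construction needs only $\nu^i_j+\nu^{i'}_j\ge0$ on $G$ for $j\ge k$, and it
makes both $\tilde\nu^i_j$ and $\tilde\nu^{i'}_j$ non-negative on $G$. Put
$D_j=\sum_{h=k}^j(\tilde\ell^i_h-\ell^i_h)$ and $D_{k-1}=0$. Then $D_j$ vanishes at
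the ends of $G$, and on $G$ we have $\tilde\nu^i_j=\nu^i_j+D_j''$ and
\begin{equation}\label{eq:D}
 \tilde\nu^i_j\ge\rho_j\ \text{ on }\{D_j>D_{j-1}\},\qquad
 \tilde\nu^i_j\le\rho_j\ \text{ on }\{D_j<D_{j-1}\}.
\end{equation}
Say that a function \emph{has pattern $(+,-)$} if no point where it is negative
lies to the left of a point where it is positive.

\begin{lemma}\label{lem:reshare}
\begin{enumerate}
\item[(i)] If all the targets are $0$ and $\nu^i_j\ge0$ for all $j$, then
$D_j\ge0$ for all $j$. If one of the two states is $1$, and the measures of the
third state are non-negative, the result is a plan. Its value satisfies
$\tilde J\ge J$ if $i'=1$, and $\tilde J\le J$ if $i=1$.
\item[(ii)] If $\rho_j=\nu^i_j$, then each of the following properties passes from
$D_{j-1}$ to $D_j$, and from $-D_{j-1}$ to $-D_j$: being non-negative; having
pattern $(+,-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
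(i) Suppose that $D_{j-1}\ge0$. On $\{D_j<0\}$, \eqref{eq:D} gives
$\tilde\nu^i_j=0$, and so $D_j''\le0$. Hence $D_j\ge0$ by (MP). If one of the two
states is $1$, then by \eqref{eq:three} no measure changes outside $G$, so we
obtain a plan. Finally $D_n''(G)\le0$, because $D_n\ge0$ vanishes at the ends of
$G$. The change in $J$ is $D_n''(G)$ if $i=1$, and $-D_n''(G)$ if $i'=1$.

(ii) By \eqref{eq:D}, $D_j$ is convex on $\{D_j>D_{j-1}\}$. By (MP), each component
of $\{D_j>0\}$ must therefore contain a point where $D_{j-1}>0$. Likewise, each
component of $\{D_j<0\}$ contains a point where $D_{j-1}<0$. All the claims
follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Suppose that some maximising plan begins with $k-1$ upper moves, where $k\le n-1$.
We find one which begins with $k$ upper moves. By induction and Lemmas
\ref{lem:plans}, \ref{lem:dual} and \ref{lem:last}, this proves the theorem.

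Among the maximising plans with the given first $k-1$ moves, call \emph{extreme}
those which minimise $\int\ell^1_k(x)e^{-|x|}\td x$. They exist by compactness.

\emph{Step 1: every extreme plan satisfies \textup{(U)} in period $k$.} Re-share
$(0,1)$ from period $k$ with zero targets. By Lemma \ref{lem:reshare}(i) we obtain
a maximising plan with $\tilde\ell^1_k=\ell^1_k-D_k$ and $D_k\ge0$. Extremality
forces $D_k=0$. So $\ell^0_k$ was already the string with target $0$, that is,
$\nu^0_k=0$ on $\{\ell^1_k>0\}$. The pair $(2,1)$ gives the same for $\nu^2_k$.

\emph{Step 2: choice of the threshold.} Fix an extreme plan and $\theta\in[0,1]$.
Re-share $(0,2)$ from period $k$, with $\rho_k=\chi_\theta m_k$ and
$\rho_j=\nu^0_j$ for $j>k$. Denote the result by $\hat\ell$. It satisfies (T) in
period $k$. The numbers
\[
 \epsilon_j(\theta)=-D_j'(b-)=\sum_{h=k}^j(\hat p_h-p_h)
\]
are continuous in $\theta$, by Lemma \ref{lem:string} and the continuity of
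$\theta\mapsto\chi_\theta$ in $L^1(\mu_k)$. By \eqref{eq:three}, the new measures
are non-negative off $b$, and
\begin{equation}\label{eq:atoms}
 \hat\nu^1_j=\nu^1_j+\epsilon_j\delta_b,\qquad
 \hat\nu^2_j(\{b\})=\nu^2_j(\{b\})-\epsilon_j .
\end{equation}

Let $0<\theta<1$. By \eqref{eq:D}, $D_k$ is concave on $\{D_k<0\}$ to the left of
$\xi$, and convex on $\{D_k>0\}$ to the right of $\xi$. By (MP), every component of
$\{D_k<0\}$ has its right endpoint strictly above $\xi$, and every component of
$\{D_k>0\}$ has its left endpoint strictly below $\xi$. So $D_k$ has pattern
$(+,-)$. In the same way, $D_k\ge0$ if $\theta=1$ and $D_k\le0$ if $\theta=0$. By
Lemma \ref{lem:reshare}(ii), these statements hold for every $D_j$, $j\ge k$.

Consider the closed sets
\[
 \Theta_1=\{\theta:\epsilon_n\ge0\},\qquad
 \Theta_2=\{\theta:\epsilon_j\le0\text{ for all }j\ge k\}.
\]
They contain $1$ and $0$ respectively. They also cover $[0,1]$. Indeed, if
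$\epsilon_j>0$ for some $j$, then $D_j>0$ just to the left of $b$. The pattern then
forces $D_j\ge0$ everywhere, hence $D_n\ge0$ and $\epsilon_n\ge0$. Since $[0,1]$ is
connected, we can choose $\theta\in\Theta_1\cap\Theta_2$. For this threshold,
$\epsilon_j\le0$ for all $j$ and $\epsilon_n=0$. In words, the same total mass
passes from state $0$ to state $1$, but it does so no earlier than before.

\emph{Step 3: repair at $b$.} By \eqref{eq:atoms}, $\hat\nu^0_j$ and $\hat\nu^2_j$
are non-negative and $\hat\nu^1_n(\R)=J$, but $\hat\nu^1_j$ may have a negative atom
at $b$. However, $\hat\nu^1_j+\hat\nu^2_j\ge0$, so we may re-share $(2,1)$ from
period $k$ with zero targets. By Lemma \ref{lem:reshare}(i), the result is a plan
$\tilde\ell$ with $\tilde J\ge J$ and $\tilde\ell^1_k\le\hat\ell^1_k=\ell^1_k$. Since
$\ell$ is extreme, $\tilde\ell$ is also extreme and $\tilde\ell^1_k=\ell^1_k$. Hence
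$\tilde\ell_k=\hat\ell_k$. This move satisfies (T), and it satisfies (U) by Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We argue by the same induction. Among the minimising plans with the given first
$k-1$ moves, now call extreme those which maximise
$\int\ell^1_k(x)e^{-|x|}\td x$. Re-sharing $(1,0)$ or $(1,2)$ with zero targets does
not increase $J$ and does not decrease $\ell^1_k$. So an extreme plan has
$\nu^1_k=0$ on $\{\ell^0_k>0\}$ and on $\{\ell^2_k>0\}$, which is (L).

In Step 2, take $\rho_k=(1-\chi_\theta)m_k$. The sign statements then hold for
$-D_j$ in place of $D_j$. We obtain $\theta$ with $\epsilon_j\ge0$ for all $j$ and
$\epsilon_n=0$. By \eqref{eq:atoms}, $\hat\nu^0_j$ and $\hat\nu^1_j$ are
non-negative and $\hat\nu^1_n(\R)=J$. Re-sharing $(1,2)$ with zero targets gives a
plan with $\tilde J\le J$ and $\tilde\ell^1_k\ge\ell^1_k$. As before, this plan is
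extreme and $\tilde\ell_k=\hat\ell_k$, so its $k$th move satisfies (T) and (L).
\end{proof}

\section{On general exit events of the maximum and minimum}

We return to an arbitrary barrier system and payoff. Given finitely many lower and
upper barriers, take as the state the interval between the nearest untouched lower
and upper barriers. The payoffs $c^{X_n}(M_n)$ then include all functions of the
set of barriers touched. In particular they include the double touch event, and
any linear combination of the eight events considered in \cite{CO}. They also
include calls and puts which are knocked in or out by such events.

Let $B$ be a finite set containing the finite endpoints of the $I^i$ and the kinks
of the $c^i$. We call the components of $\R\setminus B$ \emph{gaps}. A move is
\emph{ordered} on an open interval $G$ within a gap if, for some total order
$\succ$ of the states,
\[
 \nu^i_k=0\ \text{ on }G\cap\{\ell^j_k>0\}\qquad\text{whenever }i\succ j .
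\]
Such a move is explicit on $G$. Among the states with $G\subset I^i$, let $A$
consist of the highest few, and put $\eta_A=\sum_{i\in A}\nu^i_{k-1}$. Then
$\sum_{i\in A}\ell^i_k$ is the string with supply $\Delta_k$, source $\eta_A$ and
target $0$. So $C_{\eta_A}+\sum_{i\in A}\ell^i_k$ is the greatest convex minorant of
$C_{\eta_A}+\Delta_k$ on $G$ with the given end values.

\begin{theorem}\label{thm:general}
Let $N=3ns^3(|B|+1)$. The maximum of $\E\,c^{X_n}(M_n)$ over $\Mc$ is attained by a
plan with the following property. For each $k$ there is a set of at most $N$
\emph{nodes}, containing $B$, such that the $k$th move is ordered on each
complementary interval.
\end{theorem}

\begin{remark}
Such a plan is computed by convex hulls from the nodes, the values of the
$\ell^i_k$ at the nodes, and the orders. For any choice of these data, successive
applications of Lemma \ref{lem:string} give measures which are non-negative between
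the nodes. The only remaining constraints are that the atoms at the nodes be
non-negative. So the sharp bound is a maximum over finitely many orders and at most
$nsN$ real parameters, subject to finitely many inequalities, whatever the
marginals. The lower bound is obtained by changing the sign of $c$.
\end{remark}

The proof needs two lemmas. We write $S(\gamma)$ for the number of sign changes in
the sequence of atoms of a finitely supported signed measure $\gamma$.

\begin{lemma}\label{lem:sturm}
Let $\psi\ge u$ and $\tilde\psi\ge\tilde u$ be concave piecewise linear functions on
an open interval, with $\psi=u$ at the kinks of $\psi$ and $\tilde\psi=\tilde u$ at
the kinks of $\tilde\psi$. Suppose that $g=u-\tilde u$ is continuous and piecewise
linear, and put $h=\psi-\tilde\psi$. Then $S(h'')\le S(g'')+2$.
\end{lemma}

\begin{proof}
A convex kink of $h$ is a kink of $\tilde\psi$, so $h\ge g$ there. Similarly
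$h\le g$ at a concave kink. Each sign change of $h''$ is a pair $x<x'$ of
consecutive kinks of opposite type. If $x$ is convex, then $h'$ has a local maximum
on $(x,x')$ and $g(x')-g(x)\ge h(x')-h(x)$. So $g'\ge h'$ at some point of
$(x,x')$. If $x$ is concave, then $h'$ has a local minimum on $(x,x')$, and
$g'\le h'$ at some point of this interval. We obtain $S(h'')$ points along which
$g'$ alternately rises and falls strictly. Hence $S(g'')\ge S(h'')-2$.
\end{proof}

\begin{lemma}\label{lem:order}
Let $G$ be an open interval within a gap. For the states with $G\subset I^i$, let
$\gamma^i$ be continuous functions on $G$, no two of which agree at any point. Let
$\ell$ be a move, generating the splitting $\nu$. Suppose that
$\sum_i\int_G(\tilde\ell^i-\ell^i)\gamma^i\td x\le0$ for every move $\tilde\ell$
which agrees with $\ell$ outside a compact subset of $G$. Then $G$ can be cut at
$2s$ or fewer points into intervals on which $\ell$ is ordered.
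\end{lemma}

\begin{proof}
Let $G^j$ be the convex hull of $G\cap\operatorname{supp}\nu^j$. Suppose that
$\gamma^i>\gamma^j$, and that $x$ is an interior point of $G^j$ with
$\ell^j(x)>0$. We claim that $\nu^i$ vanishes near $x$.

Choose $\zeta\le\nu^j$ with compact support in $G$ and barycentre $x$, not
concentrated at $x$. Put
\[
 d=\min\{\ell^j,\ C_\zeta-\zeta(\R)\,C_{\delta_x}\}.
\]
Then $d\ge0$ has compact support in $G$, and $d(x)>0$. Both functions in the minimum
have second derivative at most $\nu^j$ on $G$, and hence so does $d$. Apply Lemma
\ref{lem:string} with $\eta=\nu^i$, $\eta'=\nu^j-d''$ and $\rho=0$. We get $f$ with
$0\le f\le\ell^j$ and $0\le\nu^i+f''\le\nu^i+\nu^j$. So transferring $f$ from
$\ell^j$ to $\ell^i$ gives a move, and the hypothesis forces $f=0$. By
\eqref{eq:string}, $\nu^i=0$ on $\{d>0\}$, which proves the claim.

Now cut $G$ at the endpoints of the $G^j$. On each piece, put the states with no
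mass there at the top, and order the others by $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $k$ and a splitting $\nu_{k-1}$, and let $\Lc$ be the compact convex set of
moves from it. For $\ell\in\Lc$, write $V(\ell)=V_k(\nu_k)$. By induction on $k$, it
suffices to find a maximiser of $V$ in the set $\Lc_N$ of moves with at most $N$
nodes. This set is closed. Indeed, along a subsequence the nodes converge in
$[-\infty,\infty]$ and the orders are constant, and the defining conditions are
imposed on open sets.

\emph{Step 1: a finite-dimensional family of hedges.} By Lemma \ref{lem:dual}, $V$
is an infimum of continuous affine functions indexed by hedges. As $\Lc$ is a
separable metric space, a sequence of hedges suffices. Let $\Lambda_r$ be the convex
hull of the families $(\lambda_j)_{j>k}$ of the first $r$ hedges. For all members
of $\Lambda_r$, the $\lambda_j$ are continuous off $B$, and are affine between the
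points of one finite set $Y\supset B$.

For $\lambda\in\Lambda_r$, put $\psi^i_{n+1}=c^i$. By downward induction on $j>k$,
and then on $i$, let $\psi^i_j$ be the least continuous concave function on
$\overline{I^i}$ such that
\[
 \psi^i_j\ge\psi^i_{j+1}-\lambda_j\ \text{ on }I^i,\qquad
 \psi^i_j(e)\ge\psi^{i_e}_j(e)\ \text{ at the endpoints}.
\]
It is finite, being dominated by the corresponding convex combination of hedges. It
is piecewise linear with kinks in $Y$, and the first inequality is an equality at
each kink outside $B$. Its value at a point is the value of a finite linear
programme with right side affine in $\lambda$, so it is convex and continuous in
$\lambda$. Set
\[
 F(\ell,\lambda)=\sum_i\int\psi^i_{k+1}\td\nu^i_k+\sum_{j>k}\int\lambda_j\td\mu_j,
 \qquad V^r(\ell)=\min_{\lambda\in\Lambda_r}F(\ell,\lambda).
\]
Extended affinely, $\psi$ is a hedge, so $F\ge V$. The minimality of $\psi$ then
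shows that the continuous functions $V^r$ decrease to $V$.

For a gap $G\subset I^i$, let $\gamma^i_G$ be the restriction of
$(\psi^i_{k+1})''$ to $G$. The function $\lambda_j$ cancels in the difference of
the obstacles of two states, and the $c^i$ are affine on $G$. So $n-k$ applications
of Lemma \ref{lem:sturm} give
\begin{equation}\label{eq:signs}
 S(\gamma^i_G-\gamma^{i'}_G)\le2(n-k)\qquad\text{for all }\lambda\in\Lambda_r .
\end{equation}

\emph{Step 2: breaking ties.} In each gap choose a point $x_G$ to the left of
$Y\cap G$. Let $\gamma^i_{G,\eps}$ be the convolution of
$\gamma^i_G+\eps\,i\,\delta_{x_G}$ with the centred Gaussian density of variance
$\eps$. For $i\ne i'$, the difference $\gamma^i_{G,\eps}-\gamma^{i'}_{G,\eps}$ is a
positive function times a non-trivial exponential sum. By Descartes' rule of signs,
such a sum has at most as many real zeros as its coefficients have sign changes
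\cite{Karlin}. By \eqref{eq:signs}, it has at most $2n-1$ zeros. Define
\[
 F_\eps(\ell,\lambda)=F(\ell,\lambda)+\sum_G\sum_{i:\,G\subset I^i}
 \Big(\int_G\ell^i\gamma^i_{G,\eps}\td x-\int_G\ell^i\td\gamma^i_G\Big).
\]
The $\ell^i$ are bounded and equicontinuous, and the $\gamma^i_G$ are bounded and
carried by $Y\cap G$. Hence $F_\eps\to F$ uniformly on $\Lc\times\Lambda_r$ as
$\eps\to0$.

If each $\ell^i$ is changed by a function $f^i$ with compact support in $G$,
integration by parts shows that $F_\eps$ changes by
$\sum_i\int f^i\gamma^i_{G,\eps}\td x$. So Lemma \ref{lem:order} applies to any
maximiser of $F_\eps(\cdot,\lambda)$, on each interval between the zeros found
above. Each gap is thereby cut into at most
\[
 \Big(\tbinom s2(2n-1)+1\Big)(2s+1)\le3ns^3
\]
intervals on which the move is ordered. Thus every such maximiser lies in $\Lc_N$.

\emph{Step 3: conclusion.} The functions $F$ and $F_\eps$ are jointly continuous,
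$F_\eps$ is affine in $\ell$, and $F$ is convex in $\lambda$. Apply the
Kakutani--Glicksberg fixed point theorem \cite{Glicksberg} to the best responses on
the compact convex set $\Lc\times\Lambda_r$. It gives a pair $(\ell,\lambda)$ such
that $\ell$ maximises $F_\eps(\cdot,\lambda)$ and $\lambda$ minimises
$F(\ell,\cdot)$. Then $\ell\in\Lc_N$, and
\[
 V^r(\ell)=F(\ell,\lambda)\ge\max_{\Lc}F(\cdot,\lambda)-2\|F_\eps-F\|_\infty
 \ge\sup_{\Lc}V-2\|F_\eps-F\|_\infty .
\]
Letting $\eps\to0$ shows that the compact sets
$\{\ell\in\Lc_N:V^r(\ell)\ge\sup_{\Lc}V\}$ are non-empty. They decrease in $r$, and
any point of their intersection maximises $V$.
\end{proof}

\section*{Conclusions}

We have found the sharp bounds on the probability of reaching one barrier and
avoiding another, for an arbitrary initial law and any finite number of marginals.
The extremal models use one threshold for each intermediate marginal, and Example
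\ref{ex} shows that the thresholds must take the later marginals into account. For
the other exit events we have proved a finite-dimensional reduction, but the
constant in Theorem \ref{thm:general} is crude, and we have not identified the
optimal orders. It would be interesting to do so for the double touch event. We
have also not addressed a continuum of marginals, or whether the infimum over
piecewise linear hedges is attained.

\end{document}
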